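\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
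\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\lVert #1\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ap}{ap}

\begin{document}

\title[Strong solutions and rectifiability for Brakke flows]{Lipschitz graphical Brakke flows are strong solutions, and weak velocities are geometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motegi showed that a family of graphs with $L^2$ mean curvature and an $L^2$ velocity in the sense of Brakke satisfies $\partial_t f,\nabla^2 f\in L^2$, provided that $\nabla f$ is continuous. We prove that boundedness of $\nabla f$ suffices, for every dimension, codimension and slope, and that integrability of all powers of $\nabla f$ does not. To identify the velocity, no graph hypothesis is needed: the space-time measure of a family of rectifiable $k$-varifolds with a weak velocity $v$ is $(k+1)$-rectifiable, and $(v,1)$ is tangent to it. The Hessian bound comes from a Calder\'on--Zygmund estimate for Lipschitz graphs with mean curvature in $L^p$, $1<p<4$. We also prove a parabolic version for Brakke flows with forcing term. The exponent $4$ is sharp in both.
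\end{abstract}

\maketitle

\section{Introduction}

Submanifolds $M_t\subset\R^n$ of dimension $k$ move by mean curvature with forcing term $u$ when
\begin{equation}\label{eq:law}
v=h+u^\perp,
\end{equation}
where $v$ is the normal velocity, $h$ is the mean curvature vector, and $u^\perp$ is the normal part of a given vector field. To allow for singularities, Brakke \cite{Bra78} replaced $M_t$ by a varifold $V_t$, and the definition of $v$ by the requirement that
\begin{equation}\label{eq:Brakke}
\int\phi(\cdot,t)\,d\wt{V_t}\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int(-\phi h+\nabla\phi)\cdot v+\partial_t\phi\,d\wt{V_t}dt
\end{equation}
for all $t_1<t_2$ and all test functions $\phi\ge0$. The $L^2$-flows of Mugnai and R\"oger \cite{MR08} ask even less of $v$, namely that $\partial_t\mu+\dv(v\mu)$ be a measure, where $d\mu=d\wt{V_t}dt$. This paper addresses two questions. Is such a field $v$ the geometric velocity of the family? And does \eqref{eq:law} then hold as a PDE?

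Both questions have been studied for the $C^{1,\zeta}$ graphs produced by the regularity theorems of Kasai--Tonegawa \cite{KT14} and Stuvard--Tonegawa \cite{ST24}. Mori, Tomimatsu and Tonegawa \cite{MTT23} answered them in codimension one, assuming that the time derivative of the graph function $f$ is a measure. Motegi \cite{Mot25} removed this assumption and treated all codimensions. He proved that $\partial_tf,\nabla^2f\in L^2_\loc$, and that $v$ is the usual velocity, whenever $h,v\in L^2$ and both $f$ and $\nabla f$ are continuous. His Hessian estimate depends on the modulus of continuity of $\nabla f$. In higher codimension this is a real restriction. The area integrand is not convex, and even a stationary Lipschitz graph need not be $C^1$, as the cone of Lawson and Osserman \cite{LO77} shows.

Without a graph hypothesis, less is known. Mugnai and R\"oger \cite[Proposition 3.3]{MR08} showed that $(v,1)$ is tangent to $\mu$ at almost every point at which $\mu$ has a tangent plane. This has been used on the space-time boundary of an underlying phase; see \cite{Tas26} and the references there. Liu and Workman \cite{LW26} recently proved that unforced Brakke flows are parabolically rectifiable. That notion is based on graphs which are $\frac12$-H\"older in time, and it does not detect the velocity.

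Our first result removes the continuity of the gradient from Motegi's theorem.

\begin{introthm}\label{thm:A}
Let $V_t$ be the graph of $f(\cdot,t)$, where $f$ is continuous and $\nabla f$ is locally bounded. Suppose that $\{V_t\}$ has mean curvature $h\in L^2_\loc(\mu)$ and a normal velocity $v\in L^2_\loc(\mu)$, in the sense of Brakke or of Mugnai and R\"oger. Then $\partial_tf,\nabla^2f\in L^2_\loc$, the field $v$ is the usual normal velocity, and \eqref{eq:Brakke} is an equality.
\end{introthm}

The conclusion $\nabla^2f\in L^2_\loc$ is false if we only assume that $\nabla f\in L^s$ for all $s<\infty$ (Example \ref{ex:unbounded}). The statement about the velocity, on the other hand, holds in complete generality.

\begin{introthm}\label{thm:B}
For every $k$-dimensional $L^2$-flow, and in particular for every Brakke flow with forcing term, $\mu$ is $(k+1)$-rectifiable in the Euclidean sense. Its tangent plane is spanned $\mu$-a.e.\ by the tangent plane of $V_t$ and the vector $(v,1)$.
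\end{introthm}

Our third result finds the optimal exponent for maximal regularity of Lipschitz graphs.

\begin{introthm}\label{thm:C}
Let $2\le p<4$. If a Brakke flow with forcing term $u\in L^p(\mu)$ is the graph of a continuous function $f$ with bounded $\nabla f$, then $\partial_tf,\nabla^2f\in L^p_\loc$ and \eqref{eq:law} holds a.e. For $k\ge4$ and $n-k\ge3$, this fails for every $p\ge4$, even when $u=0$.
\end{introthm}

Theorem \ref{thm:para} contains a version for mixed norms, and Remark \ref{rem:open} lists the exponents that we leave open.

Theorems \ref{thm:A} and \ref{thm:C} rest on a time-independent estimate, Theorem \ref{thm:ell}: a Lipschitz graph with $h\in L^p$, $1<p<4$, belongs to $W^{2,p}_\loc$. The closest results we know concern $p>k$. In that range Duggan \cite[Theorem 4.4]{Dug86} proved $W^{2,p}$ regularity outside a closed set of dimension at most $k-4$; see also \cite{Dim23} for $h=0$. For $k=2<p$, Hirsch, Mooney and Tione \cite{HMT26} proved $W^{2,p}$ regularity using outer variations alone. We need $p=2$ in every dimension. For $k>2$ this exponent is supercritical, so flatness at one scale does not pass to smaller scales.

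The main idea is to count the dyadic cubes on which $\nabla f$ oscillates. Cubes with a large scaled forcing term are controlled by a maximal function. Between such cubes the graph is close to an unforced solution, whose singular set has codimension at least four, and this limits the number of oscillating cubes. The count is in the spirit of quantitative stratification \cite{CN13,CHN13}, but it uses only Hausdorff dimension bounds. On the remaining cubes we compare with a constant coefficient equation, following \cite{CP98,Kry07,DK18}. For $\partial_tf$ we use Motegi's two test functions and a commutator argument as in \cite{DL89}. For Theorem \ref{thm:B} we decompose $(v,1)\mu$ into curves, a device familiar from \cite{AM16}, and use the curves to bring points of different time slices into a common slice.

Section \ref{sec:prelim} fixes the notation and states the results precisely. Section \ref{sec:rect} proves rectifiability. Section \ref{sec:cubes} contains the counting argument, which is applied to a single time slice in Section \ref{sec:main} and to the flow in Section \ref{sec:para}. Section \ref{sec:ex} gives the examples.

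\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Basic notation}

Let $1\le k<n$ and $m=n-k$. A $k$-dimensional subspace $T\subset\R^n$ is identified with the orthogonal projection onto it. When $T$ is fixed, we take $T=\R^k\times\{0\}$ and $T^\perp=\R^m$. The symbols $\nabla$ and $\dv$ refer to the space variables, and repeated indices are summed. For $z=(x,t)\in\R^k\times\R$ we put $Q_r(z)=B_r(x)\times(t-r^2,t]$, and we omit the center when it is the origin. We write $L^{p,q}=L^q_t(L^p_x)$ and $G_E=\fint_EG$.

Let $M$ be the uncentered maximal operator over the sets $Q_r(z)$, or over balls if there is no time variable. Put $M_sG=(M\abs{G}^s)^{1/s}$, and let $M_x$ and $M_t$ be the maximal operators in $x$ and in $t$ alone. For $p,q\in(1,\infty)$, both $M_x$ and $M_t$ are bounded on $L^{p,q}$, the latter by the vector-valued maximal inequality \cite{FS71}. Hence so is $M\le M_tM_x$.

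\subsection{Varifolds and graphs}

We use the terminology of \cite{All72}. The weight of a $k$-varifold $V$ is $\wt V$, and $\abs{\Sigma}$ is the unit density varifold of a rectifiable set $\Sigma$. We say that $V$ has mean curvature $h\in L^1_\loc(\wt V)$ if $\delta V(Y)=-\int h\cdot Y\,d\wt V$ for all compactly supported $C^1$ fields $Y$.

For a locally Lipschitz map $f$ from an open subset of $T$ to $T^\perp$, set
\[
g_{ij}=\delta_{ij}+\partial_if\cdot\partial_jf,\qquad(g^{ij})=(g_{ij})^{-1},\qquad g=\det(g_{ij}).
\]
Let $S$ be the tangent plane of the graph. Functions on the graph are regarded as functions of $x\in T$ by evaluating them at $x+f(x)$. Define
\[
\Pi y=T^\perp y-\nabla_{Ty}f\qquad(y\in\R^n).
\]
This is the projection onto $T^\perp$ with kernel $S$. Thus $\Pi S^\perp=\Pi$ and $S^\perp\Pi=S^\perp$. If $\abs{\graph f}$ has mean curvature $h$, then in the sense of distributions
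\begin{equation}\label{eq:system}
\partial_i(\sqrt g\,g^{ij})=\sqrt g\,h^j\quad(1\le j\le k),\qquad\partial_i(\sqrt g\,g^{ij}\partial_jf)=\sqrt g\,T^\perp h.
\end{equation}
If $f\in W^{2,2}_\loc$, then the graph has mean curvature
\begin{equation}\label{eq:h}
h=S^\perp(g^{ij}\partial_{ij}f),\qquad\text{so that}\qquad\Pi h=g^{ij}\partial_{ij}f.
\end{equation}

\subsection{Weak velocities}

Let $U\subset\R^n$ be open and let $I$ be an open interval. We consider measurable families $\{V_t\}_{t\in I}$ of $k$-varifolds in $U$ for which $d\mu=d\wt{V_t}dt$ is a Radon measure.

\begin{definition}
A Borel field $v\in L^1_\loc(\mu;\R^n)$ is a \emph{weak velocity} of $\{V_t\}$ if the distribution
\[
\xi\coloneqq\partial_t\mu+\dv(v\mu)
\]
is a signed Radon measure on $U\times I$. The family is a \emph{Brakke flow with forcing term} $u\in L^2_\loc(\mu;\R^n)$ if its mass is locally bounded, $V_t$ is integral and has mean curvature $h$ for a.e.\ $t$, $h\in L^2_\loc(\mu)$, and \eqref{eq:Brakke} holds with $v=h+u^\perp$ for all nonnegative $\phi\in C^1_c(U\times I)$.
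\end{definition}

The velocity of an $L^2$-flow is a weak velocity by definition. If $h,v\in L^2_\loc(\mu)$ satisfy \eqref{eq:Brakke}, then $-\xi-(h\cdot v)\mu$ is a nonnegative distribution, so $v$ is again a weak velocity; see \cite[Remark 2.4]{Mot25}.

\subsection{Main results}

The following theorem contains \cite[Theorem 2.3]{Mot25}, where $\nabla f$ is assumed to be continuous.

\begin{theorem}\label{thm:main}
Let $\Omega\subset T$ be open, and let $f\colon\Omega\times I\to T^\perp$ be continuous with $\nabla f\in L^\infty_\loc(\Omega\times I)$. Put $V_t=\abs{\graph f(\cdot,t)}$ in $U=\Omega+T^\perp$. Assume that
\begin{enumerate}[label=(\arabic*)]
\item $V_t$ has mean curvature $h$ for a.e.\ $t$, and $h\in L^2_\loc(\mu)$;
\item $\{V_t\}$ has a weak velocity $v\in L^2_\loc(\mu;\R^n)$.
\end{enumerate}
Then $\partial_tf,\nabla^2f\in L^2_\loc(\Omega\times I)$, and
\begin{equation}\label{eq:velocity}
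\partial_tf=T^\perp v-\nabla_{Tv}f
\end{equation}
a.e. Equivalently, $v^\perp=S^\perp\partial_tf$. Moreover, with $v^\perp$ in place of $v$, \eqref{eq:Brakke} holds with equality for all $t_1<t_2$ in $I$ and all $\phi\in C^1_c(U\times I)$.
\end{theorem}

The next theorem assumes nothing about mean curvature or multiplicity. For $f\colon T\times\R\to T^\perp$, we write $\graph f=\{(x+f(x,t),t):x\in T,\ t\in\R\}$.

\begin{theorem}\label{thm:rect}
Suppose that $V_t$ is rectifiable for a.e.\ $t$, and that $v$ is a weak velocity of $\{V_t\}$.
\begin{enumerate}[label=(\arabic*)]
\item The measure $\mu$ is concentrated on countably many graphs of Lipschitz maps $f_i\colon T_i\times\R\to T_i^\perp$, and $\mu\ll\haus^{k+1}$.
\item For every Lipschitz $f\colon T\times\R\to T^\perp$, \eqref{eq:velocity} holds $\mu$-a.e.\ on $\graph f$.
\item At $\mu$-a.e.\ $(x,t)$, the approximate tangent plane of $\mu$ is $(T_xV_t\times\{0\})\oplus\R(v,1)$. In particular, $v^\perp$ is uniquely determined by $\{V_t\}$.
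\end{enumerate}
\end{theorem}

Thus every Brakke flow solves the graphical equation in an approximate sense.

\begin{corollary}\label{cor:ap}
Let $\{V_t\}$ be a Brakke flow with forcing term $u$, and let $f$ be one of the maps $f_i$. For a.e.\ $t$ and $\wt{V_t}$-a.e.\ $x\in\graph f(\cdot,t)$, the map $\nabla f(\cdot,t)$ is approximately differentiable at $Tx$, and $\partial_tf=g^{ij}\ap\partial_i(\partial_jf)+\Pi u$ there.
\end{corollary}

Finally, we state the quantitative estimates. The slope $L$ is arbitrary in both.

\begin{theorem}\label{thm:ell}
Let $1<p<4$. If $k\le3$ or $m=1$, any $p\in(1,\infty)$ is allowed. Suppose that $f\colon B_R\to\R^m$ satisfies $\abs{\nabla f}\le L$ and that its graph has mean curvature $h\in L^p$. Then
\[
\norm{\nabla^2f}_{L^p(B_{R/2})}\le C(n,k,p,L)\bigl(R^{k/p-1}+\norm{h}_{L^p(B_R)}\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:para}
Suppose that either $p=q=2$, or $p,q\in(2,\infty)$ and
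\begin{equation}\label{eq:range}
p<4,\qquad\frac2p+\frac2q>1.
\end{equation}
If $k=1$ or $m=1$, condition \eqref{eq:range} may be dropped. Let $f\colon Q_R\to\R^m$ be continuous with $\abs{\nabla f}\le L$. Suppose that $\{\abs{\graph f(\cdot,t)}\}_{-R^2<t<0}$ is a Brakke flow with forcing term $u\in L^{p,q}(Q_R)$. Then $\partial_tf=g^{ij}\partial_{ij}f+\Pi u$ a.e., and
\[
\norm{\partial_tf}_{L^{p,q}(Q_{R/2})}+\norm{\nabla^2f}_{L^{p,q}(Q_{R/2})}\le C(n,k,p,q,L)\bigl(R^{k/p+2/q-1}+\norm{u}_{L^{p,q}(Q_R)}\bigr).
\]
\end{theorem}

\begin{remark}\label{rem:open}
For $k\ge4$ and $m\ge3$, the condition $p<4$ is necessary in both theorems (Example \ref{ex:LO}). In these dimensions Theorem \ref{thm:para} therefore gives the whole range for $p=q\ge2$. We do not decide whether $p<4$ is needed in the remaining dimensions where we assume it, and we do not treat $\min\{p,q\}=2<\max\{p,q\}$. The second condition in \eqref{eq:range} would be necessary if there were a non-flat self-shrinking Lipschitz graph over $\R^2$. We do not know whether one exists.
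\end{remark}

\section{Proof of Theorem \ref{thm:rect}}\label{sec:rect}

We begin by decomposing the time slices in a measurable way.

\begin{lemma}\label{lem:slices}
Up to a $\mu$-null set, $U\times I$ is covered by countably many Borel sets $G$ of diameter at most $1$, each of which has a plane $T$ such that
\begin{equation}\label{eq:cone}
\abs{T^\perp(x-y)}\le\tfrac12\abs{x-y}\qquad\text{whenever }(x,t),(y,t)\in G.
\end{equation}
\end{lemma}

\begin{proof}
After a change on a null set of times, $t\mapsto\wt{V_t}$ is Borel. For $T$ in a countable dense set of planes and $j\in\mathbb N$, let $G(T,j)$ be the Borel set of all $(x,t)$ such that
\[
\wt{V_t}\bigl(\{y\in B_{2r}(x):\abs{T^\perp(y-x)}>r/8\}\bigr)<r^k/j\le\wt{V_t}(B_{r/8}(x))
\]
for every $r=2^{-i}$ with $i\ge j$. If $V_t$ has an approximate tangent plane with positive multiplicity at $x$, then $(x,t)\in G(T,j)$ for $T$ close to that plane and $j$ large.

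Let $(x,t),(y,t)\in G(T,j)$ with $r/2<\abs{x-y}\le r=2^{-i}\le2^{-j}$. If \eqref{eq:cone} failed, then $B_{r/8}(y)$ would lie in the set on the left above, which is impossible. It remains to cut $G(T,j)$ into pieces of diameter at most $2^{-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
Fix a nonnegative $\chi\in C^1_c(U\times I)$. The vector measure $N=\chi(v,1)\mu$ has compact support and its space-time divergence is a measure, so it is a normal $1$-current. It is also acyclic. Indeed, if $\lambda N$ is divergence free with $0\le\lambda\le1$, then testing with the function $t$ gives $\int\lambda\chi\,d\mu=0$.

By Smirnov's theorem \cite{Smi94} (see also \cite{PS12}), an acyclic normal $1$-current is an integral of Lipschitz arcs with respect to a finite measure $\eta$, with no cancellation of mass. In particular, $\eta$-a.e.\ arc has unit tangent $(v,1)/\abs{(v,1)}$ almost everywhere. Its time coordinate then has positive derivative a.e., so the arc can be written as $t\mapsto(c(t),t)$ on an interval $J_c$. Here $c$ is absolutely continuous and $c'(t)=v(c(t),t)$ a.e. The time component of the decomposition reads
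\begin{equation}\label{eq:curves}
\int_Z\chi\,d\mu=\int\abs{\{t\in J_c:(c(t),t)\in Z\}}\,d\eta(c)\qquad\text{for all Borel }Z.
\end{equation}

(1) Let $G$ and $T$ be as in Lemma \ref{lem:slices}. For $j\in\mathbb N$, let $G_j$ be the set of $(x,t)\in G$ for which there is a continuous curve $c\colon(t-1/j,t+1/j)\to\R^n$ with
\[
\abs{c(\tau)-x}\le j\abs{\tau-t},\qquad\abs{\{\tau\in(t-r,t+r):(c(\tau),\tau)\notin G\}}\le r/4\quad(0<r\le1/j).
\]
Take $(x,t),(y,s)\in G_j$ with curves $c_1,c_2$. Put $D=\abs{x-y}$ and $r=D/(12j)$, and suppose that $D>0$ and $\abs{t-s}\le r$. The intervals $(t-r,t+r)$ and $(s-r,s+r)$ overlap in length at least $r$. Hence they contain a common time $\tau$ at which both curves are in $G$. Applying \eqref{eq:cone} at time $\tau$, we get
\[
\abs{T^\perp(x-y)}\le\tfrac12(D+2jr)+2jr=\tfrac34D,
\]
and so $\abs{T(x-y)}\ge D/2$. Thus, whether or not $\abs{t-s}\le r$,
\[
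\abs{x-y}\le12j\bigl(\abs{T(x-y)}+\abs{t-s}\bigr).
\]
It follows that $G_j$ lies in the graph $\Gamma_j$ of a Lipschitz map $T\times\R\to T^\perp$.

Let $c$ be one of the curves in \eqref{eq:curves}. Almost every point of $\{t:(c(t),t)\in G\}$ is a density point of this set and a point of differentiability of $c$. At such a point $(c(t),t)\in\bigcup_jG_j$. By \eqref{eq:curves}, the Borel set $G\setminus\bigcup_j\Gamma_j$ is null for $\chi\mu$. Countably many choices of $G$ and $\chi$ give the required graphs.

Now let $Z$ be an $\haus^{k+1}$-null subset of a Lipschitz graph over $T\times\R$. Its projection to $T\times\R$ is Lebesgue null, so a.e.\ time slice of $Z$ is $\haus^k$-null. Since $\wt{V_t}\ll\haus^k$ for a.e.\ $t$, we obtain $\mu(Z)=0$.

(2) By (1) and Rademacher's theorem, the points of $\graph f$ over which $f$ is not differentiable form a $\mu$-null set. By \eqref{eq:curves}, $\eta$-a.e.\ curve spends zero time in this set. For such a curve, differentiate the identity $T^\perp c(t)=f(Tc(t),t)$ at the density points of the set of times at which it holds. This gives \eqref{eq:velocity} at $(c(t),t)$ for a.e.\ such time, and \eqref{eq:curves} yields the claim.

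(3) By (1), $\mu$ is rectifiable, and its tangent plane agrees $\mu$-a.e.\ on $\graph f_i$ with that of $\graph f_i$. For a.e.\ $t$, the tangent plane of $V_t$ likewise agrees $\wt{V_t}$-a.e.\ on $\graph f_i(\cdot,t)$ with that of $\graph f_i(\cdot,t)$. By (2), $(v,1)$ is tangent to $\graph f_i$ and $v^\perp=S^\perp\partial_tf_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ap}]
Menne \cite{Men13} proved that an integral varifold of locally bounded first variation is covered, up to a null set, by countably many $C^2$ submanifolds, each of whose mean curvature equals $h$ almost everywhere with respect to the varifold. Apply this to $V_t$. Near a.e.\ point where such a submanifold meets $\graph f(\cdot,t)$, it is the graph of a $C^2$ map $\tilde f$ over $T$. We have $\nabla f(\cdot,t)=\nabla\tilde f$ a.e.\ on $\{f(\cdot,t)=\tilde f\}$, so $\ap\nabla(\nabla f)=\nabla^2\tilde f$ a.e.\ on this set. Now \eqref{eq:velocity} and \eqref{eq:h} give $\partial_tf=\Pi h+\Pi u=g^{ij}\ap\partial_i(\partial_jf)+\Pi u$.
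\end{proof}

\section{Cubes on which the gradient oscillates}\label{sec:cubes}

Fix $L>0$. We treat an elliptic and a parabolic setting together. In each there is a space $X$ of dimension $d$, a class $\cC$ of functions, and a forcing term $F$ attached to each $f\in\cC$.
\begin{enumerate}
\item[(E)] Here $X=\R^k$, $d=k$, $\sigma=1$, and $Q_r(z)$ means $B_r(z)$. The class $\cC$ consists of the maps $f\colon Q_4\to\R^m$ with $\abs{\nabla f}\le L$ whose graph has mean curvature $h\in L^1$. We put $F=\abs h$. The variable $t$ and all exponents attached to it are to be dropped from the formulas below.
\item[(P)] Here $X=\R^k\times\R$ with the metric $\max\{\abs{x-y},\abs{t-s}^{1/2}\}$, $d=k+2$, and $\sigma=2$. The class $\cC$ consists of the continuous maps $f\colon Q_4\to\R^m$ with $\abs{\nabla f}\le L$, such that $\partial_tf,\nabla^2f\in L^2_\loc$ in the interior of $Q_4$ and $F\coloneqq\abs{\partial_tf-g^{ij}\partial_{ij}f}\in L^2(Q_4)$.
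\end{enumerate}
We extend $F$ by zero, and let $\cC_0$ be the subclass with $F=0$. If $Q_{4r}(x_0,t_0)\subset Q_4$, then $r^{-1}f(x_0+rx,t_0+r^2t)$ again belongs to $\cC$, with forcing term $rF(x_0+rx,t_0+r^2t)$. Set
\[
\osc_f(E)=\fint_E\abs{\nabla f-(\nabla f)_E},\qquad\gamma_0=\begin{cases}d-4&\text{if }d\ge4\text{ and }m\ge2,\\-\infty&\text{otherwise.}\end{cases}
\]
In this section we assume the following properties. They are verified for (E) in Lemma \ref{lem:CE} and for (P) in Lemma \ref{lem:CP}.
\begin{enumerate}[label=(C\arabic*)]
\item If $f_j\in\cC$ and $\norm{F_j}_{L^\sigma(Q_4)}\to0$, then there is $f\in\cC_0$ such that, along a subsequence, $\nabla f_j\to\nabla f$ in $L^1(Q_r)$ for all $r<4$.
\item If $f_j\in\cC_0$ and $\osc_{f_j}(Q_1)\to0$, then the Lipschitz constant of $\nabla f_j$ on $Q_{3/4}$ tends to $0$.
\item For $f\in\cC_0$, the set $\Sing f=\{z\in\overline{Q_1}:\liminf_{r\to0}\osc_f(Q_r(z))>0\}$ has Hausdorff dimension at most $\gamma_0$. It is empty if $\gamma_0=-\infty$.
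\end{enumerate}

A \emph{dyadic cube} of side $\ell(K)=2^{-j}$ is a set $K=K_x\times(t_K-4^{-j},t_K]$, where $K_x\subset\R^k$ is an ordinary dyadic cube of side $2^{-j}$ and $t_K\in4^{-j}\mathbb Z$. Its descendants of generation $i\ge0$ are its dyadic subcubes of side $2^{-i}\ell(K)$. Let $z_K$ be the point formed by the center of $K_x$ and $t_K$, and put
\[
K^*=Q_{4k\ell(K)}(z_K),\qquad K^{**}=Q_{16k\ell(K)}(z_K).
\]
Let $\ell_0$ be the largest power of $2$ not exceeding $1/(32k)$. Let $\cK$ consist of all descendants of the cubes of side $\ell_0$ that meet $Q_3$. Then $K^{**}\subset Q_4$ for every $K\in\cK$.

Given $f\in\cC$ and $\eps\in(0,1)$, we call $K\in\cK$ \emph{bad} if $\osc_f(K^*)>\eps$. For $z\in Q_3$ we define
\[
\omega_\eps(z)=\sup\bigl(\{1/\ell_0\}\cup\{1/\ell(K):z\in K,\ K\text{ is bad}\}\bigr).
\]
Suppose that $z\in Q_3$ and $2r\omega_\eps(z)<1$. Then the dyadic cube $\hat K\ni z$ with $r\le\ell(\hat K)<2r$ belongs to $\cK$ and is not bad. Hence
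\begin{equation}\label{eq:flat}
\osc_f(Q_r(z'))\le C(k)\eps
\end{equation}
whenever $Q_r(z')\subset\hat K^*$. This inclusion holds if $z'=z_K$ for a dyadic cube $K\ni z$ with $\ell(K)\le r$. In (E) it also holds whenever $\abs{z'-z}\le r$.

\begin{proposition}\label{prop:omega}
Let $p,q\in(\sigma,\infty)$. If $\gamma_0>-\infty$, assume $p<4$ in {\rm(E)} and \eqref{eq:range} in {\rm(P)}. Then every $f\in\cC$ satisfies
\[
\norm{\omega_\eps}_{L^{p,q}(Q_3)}\le C(n,k,p,q,L,\eps)\bigl(1+\norm{F}_{L^{p,q}(Q_4)}\bigr).
\]
\end{proposition}

\begin{proof}
Choose $p_1>p$ and $q_1>q$ with $q_1\ge p_1$, and a real number $\gamma>\gamma_0$, such that
\begin{equation}\label{eq:beta}
\beta\coloneqq\frac{k-\gamma}{p_1}+\frac2{q_1}-1>0.
\end{equation}
If $\gamma_0=-\infty$, it is enough to take $\gamma$ very negative. Otherwise take $\gamma$ close to $\gamma_0$. In (E), where the term $2/q_1$ is absent, take $p_1\in(p,4)$. In (P), take $(p_1,q_1)$ close to $(p,q)$ if $q\ge p$, and $p_1=q_1\in(p,4)$ if $q<p$.

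The rescaling that maps $K^{**}$ to $Q_4$ maps $K^*$ to $Q_1$ and $K$ to a fixed cube $K_0$ of side $1/(4k)$. We use the same notation for the descendants of $K_0$. Every proper descendant $K'$ of $K_0$ satisfies $K'^*\subset Q_{3/4}$. Given $\delta>0$, we call $K\in\cK$ \emph{forced} if the rescaled forcing term has $L^\sigma(Q_4)$ norm greater than $\delta$. In that case
\begin{equation}\label{eq:forced}
1/\ell(K)\le C\delta^{-1}M_\sigma F\qquad\text{on }K.
\end{equation}

\emph{Step 1.} We claim that there are $\eps_1\in(0,\eps)$, $\delta>0$ and $N_0,N_1\ge1$, independent of $f$, such that every unforced $K\in\cK$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\osc_f(K^*)\le\eps_1$, then no descendant of generation at most $N_1$ is bad, and those of generation $N_1$ satisfy $\osc_f(K'^*)\le\eps_1$.
\item There are $N\le N_0$ and a family $\cF(K)$ of proper descendants of generation at most $N$ such that
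\[
\sum_{K'\in\cF(K)}\ell(K')^\gamma\le\tfrac12\ell(K)^\gamma,
\]
and each descendant $K'$ of generation $N$ either lies in a member of $\cF(K)$ or satisfies $\osc_f(K'^*)\le\eps_1$.
\end{enumerate}
By scaling we may take $K=K_0$.

By (C2), there is $\eps_1\in(0,\eps)$ such that $\nabla f$ is $\eps/4$-Lipschitz on $Q_{3/4}$ whenever $f\in\cC_0$ and $\osc_f(Q_1)\le\eps_1$. For such $f$, all proper descendants have oscillation at most $\eps/2$, and those of a fixed large generation $N_1$ have oscillation at most $\eps_1/2$. Statement (i) involves only finitely many cubes, so by (C1) it holds for small $\delta$.

For (ii), first let $f\in\cC_0$ and $z\in\overline{K_0}\setminus\Sing f$. For some small $r$ we have $\osc_f(Q_r(z'))<\eps_1$ for all $z'\in Q_4$ near $z$. By the previous paragraph, $\nabla f$ is Lipschitz in a neighborhood of $z$ relative to $Q_4$. Therefore $\overline{K_0}\cap\Sing f$ is compact. By (C3) it is either empty, or $\haus^\gamma$-null with $\gamma>0$. So there is a finite family $\cF$ of proper descendants, possibly empty, which satisfies the inequality in (ii) and for which the closure of $K_0\setminus\bigcup\cF$ misses $\Sing f$. The map $\nabla f$ is locally Lipschitz near this compact set. Hence (ii) holds for $f$, with $\eps_1/2$ in place of $\eps_1$, once $N$ is large.

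If (ii) failed for $\delta=1/j$ and $N_0=j$ for every $j$, then (C1) would give a limit $f\in\cC_0$ of a subsequence of counterexamples. The family $\cF$ and the number $N$ found for $f$ would work for all late members of this subsequence, a contradiction.

\emph{Step 2.} Say that a descendant $K'$ of $K$ is \emph{reached from} $K$ if no cube $K''$ with $K'\subsetneq K''\subset K$ is forced. By iterating (i), we see that no bad cube is reached from a cube $K$ with $\osc_f(K^*)\le\eps_1$.

For $J\in\mathbb N$, let $b_J(K)$ be the sum of $\ell(K')^\gamma$ over the bad cubes $K'$ that are reached from $K$ and have side at least $2^{-J}$. If $K$ is forced, then $b_J(K)\le\ell(K)^\gamma$. If it is not, then (ii) gives
\[
b_J(K)\le C_0\ell(K)^\gamma+\sum_{K'\in\cF(K)}b_J(K'),
\]
where $C_0\ge1$ accounts for the generations up to $N_0$. Induction on the size of $K$, starting below $2^{-J}$, yields $b_J(K)\le2C_0\ell(K)^\gamma$. Since $J$ is arbitrary, at most $2C_02^{j\gamma}$ bad cubes of generation $j$ are reached from $K$. Let $E_j(K)$ be their union.

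\emph{Step 3.} Suppose that $\nu_i$ of these cubes lie over the $i$-th time interval of length $4^{-j}\ell(K)^2$. Since $q_1\ge p_1$, we have $\sum_i\nu_i^{q_1/p_1}\le(\sum_i\nu_i)^{q_1/p_1}$. Hence, by \eqref{eq:beta},
\[
\norm{\one_{E_j(K)}}_{L^{p_1,q_1}}\le C2^{j\gamma/p_1}2^{-j(k/p_1+2/q_1)}\norm{\one_K}_{L^{p_1,q_1}}=C2^{-j(1+\beta)}\norm{\one_K}_{L^{p_1,q_1}}.
\]
Let primes denote conjugate exponents, and for $w\ge0$ put
\[
\mathcal Nw=\Bigl(M_t\bigl[(M_xw^{p_1'})^{q_1'/p_1'}\bigr]\Bigr)^{1/q_1'}.
\]
The operator $\mathcal N$ is bounded on $L^{p',q'}$, because $p_1'<p'$ and $q_1'<\min\{p',q'\}$. H\"older's inequality gives
\begin{equation}\label{eq:dual}
\int_{E_j(K)}w\le C2^{-j(1+\beta)}\int_K\mathcal Nw.
\end{equation}

Call $K\in\cK$ a \emph{root} if $\ell(K)=\ell_0$ or its parent is forced. Every bad cube is reached from a root. By \eqref{eq:forced} and summation of a geometric series,
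\[
\sum_{K\text{ root}}\ell(K)^{-1}\one_K\le C(1+M_\sigma F)\one_{Q_4}.
\]
Therefore \eqref{eq:dual} implies
\begin{align*}
\int_{Q_3}\omega_\eps w&\le\frac1{\ell_0}\int_{Q_3}w+\sum_{K\text{ root}}\sum_{j\ge0}\frac{2^j}{\ell(K)}\int_{E_j(K)}w\\
&\le\frac1{\ell_0}\int_{Q_3}w+C\int_{Q_4}(1+M_\sigma F)\,\mathcal Nw\le C\bigl(1+\norm F_{L^{p,q}}\bigr)\norm w_{L^{p',q'}}.
\end{align*}
In the last step we used $p,q>\sigma$. The proposition follows by duality.
\end{proof}

The next lemma shows how $\omega_\eps$ will be used. Let $G^\#(z)=\sup_{K\ni z}\fint_K\abs{G-G_K}$, where the supremum is over all dyadic cubes in $X$.

\begin{lemma}\label{lem:sharp}
Let $\Phi$ be a function on $X$ that vanishes outside $Q_1$, with $\abs\Phi\le\Lambda$ and $G=\nabla\Phi\in L^1$. Let $\omega$ be measurable, with $4k\le\omega<\infty$ a.e.\ on $Q_2$ and $\omega=0$ elsewhere. Call a dyadic cube $K$ \emph{good} if it meets $Q_1$ and contains a point $z\in Q_2$ with $\ell(K)<1/\max\{\omega(z),4k\}$. Suppose that $H\ge0$ satisfies
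\[
\fint_K\abs{G-G_K}\le\inf_KH\qquad\text{for every good }K.
\]
Then $G^\#\le C(k)M(H+\Lambda\omega)$.
\end{lemma}

\begin{proof}
It suffices to bound $\fint_K\abs G$ when $K$ is not good. Almost every point of $K\cap Q_1$ lies in a maximal good subcube $K'\subsetneq K$. The parent of $K'$ has side less than $1/(2k)$ and meets $Q_1$, so it lies in $Q_2$. It is not good, so $\omega\ge1/(2\ell(K'))$ a.e.\ on $K'$. Since $G$ is the gradient of a function bounded by $\Lambda$, we have $\abs{G_{K'}}\le C\Lambda/\ell(K')$. Thus
\[
\int_{K'}\abs G\le\int_{K'}\abs{G-G_{K'}}+\abs{K'}\abs{G_{K'}}\le\int_{K'}(H+C\Lambda\omega).
\]
Summing over the disjoint cubes $K'$ gives $\int_K\abs G\le\int_K(H+C\Lambda\omega)$.
\end{proof}

We will combine this with the theorems of Fefferman--Stein and Muckenhoupt, in the following form \cite[Section 2]{DK18}. If $1<p<\infty$, $w$ is an $A_1$ weight on $X$, and $G\in L^p(w)$, then
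\begin{equation}\label{eq:FS}
\norm G_{L^p(w)}\le C\norm{G^\#}_{L^p(w)},\qquad\norm{MG}_{L^p(w)}\le C\norm G_{L^p(w)},
\end{equation}
where $C$ depends only on $k$, $p$ and the $A_1$ constant of $w$.

\section{Proofs of Theorems \ref{thm:ell} and \ref{thm:main}}\label{sec:main}

\begin{lemma}\label{lem:CE}
Properties {\rm(C1)--(C3)} hold in the setting {\rm(E)}.
\end{lemma}

\begin{proof}
For (C1), subtract constants and pass to a subsequence so that $f_j\to f$ uniformly. Let $a_j$ be the matrix $(\sqrt g\,g^{il})$ of $f_j$. These matrices are bounded and uniformly positive definite. Let $\varphi$ be smooth, and let $\psi_j$ be uniformly bounded Lipschitz functions supported in a fixed compact subset of $B_4$. Test the second equation of \eqref{eq:system} with $\psi_j$ and the first with $\psi_j\cdot\nabla\varphi$. Since $F_j\to0$ in $L^1$, subtraction gives
\[
\int a_j^{il}\,\partial_i(f_j-\varphi)\cdot\partial_l\psi_j=\int a_j^{il}\,\partial_{il}\varphi\cdot\psi_j+o(1).
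\]
Taking $\psi_j=\zeta^2(f_j-\varphi)$ for a cut-off function $\zeta$, we obtain
\[
\limsup_{j\to\infty}\int\zeta^2\abs{\nabla(f_j-\varphi)}^2\le C_\zeta\int_{\spt\zeta}\abs{f-\varphi}^2+\abs{f-\varphi}\abs{\nabla^2\varphi}.
\]
Let $\varphi$ be the mollification of $f$ at scale $r$. Then $\abs{f-\varphi}\le Lr$. Also $r\norm{\nabla^2\varphi}_{L^1(\spt\zeta)}\to0$ as $r\to0$, by the continuity of translations of $\nabla f$ in $L^1$. Hence $\nabla f_j\to\nabla f$ in $L^2_\loc$, and the graph of $f$ is stationary.

In (C2), a subsequence of the translated graphs over $B_1$ converges as varifolds to a plane of multiplicity one. By Allard's regularity theorem \cite{All72} and elliptic regularity, the convergence is locally smooth.

Property (C3) is known. A stationary Lipschitz graph is smooth outside a closed set of dimension at most $k-4$ \cite[Theorem 3.7]{Dim23}. It is smooth everywhere if $k\le3$ \cite{FC80}, and also if $m=1$, by the De Giorgi--Nash theorem.
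\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ell}]
By scaling and covering, it suffices to prove that $\norm{\nabla^2f}_{L^p(B_{1/2})}\le C(1+\norm F_{L^p})$ for $f\in\cC$.

Let $A(P)=\sqrt{\det(\mathrm{id}+P^*P)}$ and $Z=DA(\nabla f)$. The second equation in \eqref{eq:system} says that $\dv Z=\tilde h$, where $\tilde h=\sqrt g\,T^\perp h$. The tensor $D^2A(P)$ satisfies the Legendre--Hadamard condition uniformly for $\abs P\le L$; see for instance \cite[Section 3]{Mot25}. For $0<\abs y<1$, put $\Delta_y\varphi=(\varphi(\cdot+y)-\varphi)/\abs y$ and
\[
\bA(x)=\int_0^1D^2A\bigl((1-\tau)\nabla f(x)+\tau\nabla f(x+y)\bigr)\,d\tau.
\]
Then $\Delta_yZ=\bA\nabla\Delta_yf$. Fix $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$. Let $\Phi=\zeta\Delta_yf$ and $G=\nabla\Phi$. We have $\abs\Phi\le C$ uniformly in $y$, and $G$ is bounded for each fixed $y$. The product rule gives
\[
\dv(\bA G)=\dv\bigl(\bA(\Delta_yf\otimes\nabla\zeta)\bigr)+\Delta_y(\zeta\tilde h+Z\nabla\zeta)-\tilde h(\cdot+y)\Delta_y\zeta-Z(\cdot+y)\Delta_y\nabla\zeta.
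\]
Since $\Delta_y\varphi=\dv\bigl(\frac y{\abs y}\int_0^1\varphi(\cdot+\tau y)\,d\tau\bigr)$, this takes the form
\begin{equation}\label{eq:diffq}
\dv(\bA\nabla\Phi)=\dv\Psi+\psi,\qquad\norm\Psi_{L^p}+\norm\psi_{L^p}\le C(1+\norm F_{L^p}),
\end{equation}
with $C$ independent of $y$.

Let $\theta\in(0,1/2)$ and $\eps\in(0,1)$, to be fixed below, and put $\omega=2k\theta^{-1}(\omega_\eps+\omega_\eps(\cdot+y))$ on $B_2$. Let $K$ be good in the sense of Lemma \ref{lem:sharp}. Set $r=k\ell(K)/\theta$ and $B=B_r(z_K)$. Then $r<1$ and $K\subset B_{\theta r}(z_K)$. By \eqref{eq:flat}, $\osc_f(B)+\osc_f(B+y)\le C\eps$. Define a constant tensor $\bA_0$ by the formula for $\bA$, with $\nabla f(x)$ and $\nabla f(x+y)$ replaced by their means over $x\in B$. It satisfies the Legendre--Hadamard condition uniformly, and $\fint_B\abs{\bA-\bA_0}\le C\eps$.

Fix $1<s_0<s<p$ and put $\kappa=1/s_0-1/s$. Write $\Phi=\Phi_1+\Phi_2$ in $B$, where $\Phi_1$ has zero boundary values and solves
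\[
\dv(\bA_0\nabla\Phi_1)=\dv\bigl(\Psi+(\bA_0-\bA)G\bigr)+\psi.
\]
The $L^{s_0}$ estimate for constant coefficient systems and H\"older's inequality give
\[
\Bigl(\fint_B\abs{\nabla\Phi_1}^{s_0}\Bigr)^{1/s_0}\le C\eps^\kappa\Bigl(\fint_B\abs G^s\Bigr)^{1/s}+C\Bigl(\fint_B(\abs\Psi+\abs\psi)^s\Bigr)^{1/s}.
\]
The function $\Phi_2$ solves the homogeneous system. Hence $\nabla\Phi_2$ varies on $B_{\theta r}(z_K)$ by at most $C\theta\fint_B\abs{\nabla\Phi_2}$. Altogether, at every point of $K$,
\begin{equation}\label{eq:oscE}
\fint_K\abs{G-G_K}\le C(\theta+\theta^{-k}\eps^\kappa)M_sG+C\theta^{-k}M_s(\abs\Psi+\abs\psi),
\end{equation}
with $C$ independent of $\theta$ and $\eps$.

Now Lemma \ref{lem:sharp}, \eqref{eq:FS} with $w=1$, \eqref{eq:diffq} and Proposition \ref{prop:omega} yield
\[
\norm G_{L^p}\le C(\theta+\theta^{-k}\eps^\kappa)\norm G_{L^p}+C_{\theta,\eps}(1+\norm F_{L^p}).
\]
Choose first $\theta$ and then $\eps$ so small that the first term on the right can be absorbed. We obtain $\norm{\Delta_y\nabla f}_{L^p(B_{1/2})}\le C(1+\norm F_{L^p})$ uniformly in $y$, as required.
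\end{proof}

\begin{lemma}\label{lem:equality}
Let $f$ be continuous on $\Omega\times I$, with $\nabla f\in L^\infty_\loc$ and $\partial_tf,\nabla^2f\in L^2_\loc$. Then its graphs satisfy \eqref{eq:Brakke} with equality for $v=S^\perp\partial_tf$, all $t_1<t_2$ in $I$, and all $\phi\in C^1_c(U\times I)$.
\end{lemma}

\begin{proof}
The identity is classical for smooth $f$, so it holds for the space-time mollifications $f_r$. Locally, $f_r\to f$ uniformly, $\nabla f_r$ is uniformly bounded, and $\partial_tf_r$ and $\nabla^2f_r$ converge in $L^2$. By the embedding $L^2_tW^{2,2}_x\cap W^{1,2}_tL^2_x\subset C^0_tW^{1,2}_x$, we also have $\nabla f_r(\cdot,t)\to\nabla f(\cdot,t)$ in $L^2_\loc$ for every $t$. In view of \eqref{eq:h}, every term passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:ell} with $p=2$ to a.e.\ time slice, and integrate the square of the estimate in $t$. This gives $\nabla^2f\in L^2_\loc$. By Lemma \ref{lem:equality}, it remains to prove \eqref{eq:velocity} in the sense of distributions.

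Put $\rho=\sqrt g$, $b=\rho Tv$ and $e=\rho T^\perp v$, so that $b,e\in L^2_\loc$. The measure $\xi$ is supported on the space-time graph of the continuous function $f$. Its projection $\tilde\xi$ to $\Omega\times I$ is therefore a signed Radon measure. As in \cite{Mot25}, we test $\xi$ with $\psi(Tx,t)$ and with $\psi(Tx,t)T^\perp x$, multiplied by a cut-off function equal to $1$ near the graph. This gives
\begin{equation}\label{eq:two}
\partial_t\rho+\dv b=\tilde\xi,\qquad\partial_t(\rho f)+\partial_i(b^if)=e+f\tilde\xi.
\end{equation}

We work on a fixed compact subset of $\Omega\times I$. Let $\eta_r\ge0$ be a product mollifier of width $r$ in space and $\tau(r)\le r$ in time. We choose $\tau(r)$ so small that $\abs{f(x,t)-f(x,s)}\le r$ for $\abs{t-s}\le2\tau(r)$. Denote convolution with $\eta_r$ by a subscript $r$, and set $f^r=(\rho f)_r/\rho_r$. This is a weighted mean of $f$, so
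\begin{equation}\label{eq:close}
\abs{f(z')-f^r(z)}\le Cr\qquad\text{whenever }z-z'\in\spt\eta_r.
\end{equation}
By \eqref{eq:two},
\[
\rho_r\,\partial_tf^r(z)=e_r(z)-\mathcal R_r[b](z)+\int\eta_r(z-z')\bigl(f(z')-f^r(z)\bigr)\,d\tilde\xi(z'),
\]
where
\[
\mathcal R_r[b](z)=\int\nabla\eta_r(z-z')\cdot b(z')\,\bigl(f(z')-f^r(z)\bigr)\,dz'.
\]
By \eqref{eq:close}, the term involving $\tilde\xi$ is $O(r)$ in $L^1$. Also $\abs{\mathcal R_r[b]}\le Cr\abs{\nabla\eta_r}*\abs b$, so the linear operators $\mathcal R_r$ are uniformly bounded in $L^2$. If $b$ is continuous, then $\mathcal R_r[b]-b^i(\partial_if)_r\to0$ uniformly. By density, $\mathcal R_r[b]\to\nabla_bf$ in $L^2$ for every $b\in L^2_\loc$.

Finally, $\rho_r\ge1$ and $\rho_r\to\rho$ in measure. Hence $\partial_tf^r\to(e-\nabla_bf)/\rho$ in $L^1$. Since $f^r\to f$ uniformly, \eqref{eq:velocity} follows.
\end{proof}

\section{Maximal regularity for Brakke flows with forcing term}\label{sec:para}

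Throughout this section we work in the setting (P).

\begin{lemma}\label{lem:energy}
For $f\in\cC$ and $r<4$,
\[
\norm{\partial_tf}_{L^2(Q_r)}+\norm{\nabla^2f}_{L^2(Q_r)}\le C(n,k,L,r)\bigl(1+\norm F_{L^2(Q_4)}\bigr).
\]
The same bound holds for a H\"older seminorm of $f$ on $Q_r$, with exponent depending only on $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:h}, the velocity $v=S^\perp\partial_tf$ satisfies $\abs{v-h}\le F$. Apply Lemma \ref{lem:equality} with $\phi=\chi(Tx,t)^2$, where $\chi$ vanishes near the parabolic boundary of $Q_4$, and let $t_2\uparrow0$. Young's inequality gives $\int\chi^2\abs h^2\le C_\chi(1+\norm F_{L^2}^2)$. Theorem \ref{thm:ell}, applied to a.e.\ time slice, now bounds $\nabla^2f$, and the equation bounds $\partial_tf$. Comparing $f$ with its means over spatial balls of small radius $\varrho$, we find
\[
\abs{f(x,t)-f(x,s)}\le2L\varrho+C\varrho^{-k/2}\abs{t-s}^{1/2}\norm{\partial_tf}_{L^2}.
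\]
This gives the H\"older bound.
\end{proof}

We need two results on integral Brakke flows without forcing.

\emph{End-time regularity} \cite[Theorems 2.2 and 2.3]{ST24}. Consider a sequence of unit density flows on a time interval $(a,b]$, with uniformly bounded area ratios. Suppose that they converge as varifolds, at a.e.\ time, to a static plane of multiplicity one, and that their supports converge to this plane locally in the Hausdorff distance, uniformly in time. Then, in the spatial interior and for times in $(a',b)$ with $a'>a$, they are eventually graphs over the plane, and the graph functions tend to $0$ in the parabolic $C^{2,\alpha}$ norm.

\emph{Stratification} \cite[Theorem 9]{Whi97}. Every tangent flow is self-shrinking for $t<0$, and this part of it is invariant under translations in a subspace $E\subset\R^n$, its spatial spine. Assign to the tangent flow the number $\dim E+2$ if it is a static cone, and the number $\dim E$ otherwise. Then the points at which this number is at most $j$ for every tangent flow form a set of parabolic Hausdorff dimension at most $j$.

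\begin{lemma}\label{lem:CP}
Properties {\rm(C1)--(C3)} hold in the setting {\rm(P)}.
\end{lemma}

\begin{proof}
For (C1), we may assume $f_j(0,0)=0$. By Lemma \ref{lem:energy}, along a subsequence, $f_j\to f$ uniformly on each $Q_r$ with $r<4$, while $\partial_tf_j$ and $\nabla^2f_j$ converge weakly in $L^2(Q_r)$. By interpolation, $\nabla f_j\to\nabla f$ strongly in $L^2(Q_r)$. Hence $\partial_tf=g^{ij}\partial_{ij}f$.

The graphs of any $f\in\cC_0$ form a Brakke flow without forcing, by Lemma \ref{lem:equality}. In (C2), the limit just constructed has constant gradient on $Q_1$, so it is a static plane there. End-time regularity gives (C2).

For (C3), let $f\in\cC_0$, and extend its flow by the empty set for $t\ge0$. Let $z\in\Sing f$, and consider a tangent flow at the corresponding point of the graph. Apply the proof of (C1) to the rescalings of $f$ at $z$, on larger and larger cylinders. It shows that the tangent flow is given, for $t<0$, by the graphs of $\sqrt{-t}\,\varphi(x/\sqrt{-t})$, where $\varphi\colon\R^k\to\R^m$ is Lipschitz, belongs to $W^{2,2}_\loc$, and solves
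\begin{equation}\label{eq:shrinker}
g^{ij}\partial_{ij}\varphi=\tfrac12(x\cdot\nabla\varphi-\varphi).
\end{equation}
The gradients converge strongly and $z\in\Sing f$, so $\varphi$ is not affine.

Suppose that $\graph\varphi$ is invariant under a subspace $E$. Then $E\cap T^\perp=\{0\}$, and $W=T\cap E^\perp$ has dimension $k-\dim E$. We have $\graph\varphi=E\times\graph\varphi_0$, where $\varphi_0$ is the projection of $\varphi|_W$ to $E^\perp$. The values of $\varphi_0$ are orthogonal to $W$. Thus the cross-section is again an entire Lipschitz graph, it is a self-shrinker, and it is not flat.

If the tangent flow is a static cone, then $\graph\varphi_0$ is a stationary cone with a singular vertex. By \cite{FC80} its dimension is at least $4$. Hence $\dim E+2\le k-2$.

In every case $\dim E\le k-2$. Otherwise the cross-section would be a curve, with
\[
\varphi_0''=\tfrac12(1+\abs{\varphi_0'}^2)Y,\qquad Y(s)\coloneqq s\varphi_0'(s)-\varphi_0(s).
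\]
Then $Y'=\frac s2(1+\abs{\varphi_0'}^2)Y$, so $\abs{Y(s)}\ge\abs{Y(0)}e^{s^2/4}$. As $Y$ grows at most linearly, we get $Y\equiv0$, and $\varphi_0$ is linear. This is a contradiction.

Stratification now gives $\dim\Sing f\le k-2=d-4$, and the argument also shows that $\Sing f=\emptyset$ if $k=1$. Finally, let $m=1$. The graph of $\varphi$ has locally bounded mean curvature, so $\varphi\in W^{2,p}_\loc$ for all $p<\infty$ by Theorem \ref{thm:ell}. By \eqref{eq:shrinker} and Schauder theory, $\varphi$ is smooth. Smooth entire self-shrinking graphs of codimension one are planes \cite{EH89,Wan11}. So $\Sing f=\emptyset$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:para}]
By Theorem \ref{thm:main} and \eqref{eq:h},
\[
\partial_tf=\Pi(h+u^\perp)=g^{ij}\partial_{ij}f+\Pi u,\qquad\abs{\Pi u}\le(1+L)\abs u.
\]
By scaling and covering, it therefore suffices to prove that
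\[
\norm{\nabla^2f}_{L^{p,q}(Q_{1/2})}\le CN,\qquad N\coloneqq1+\norm F_{L^{p,q}(Q_4)},
\]
for $f\in\cC$ with $f(0,0)=0$. The case $p=q=2$ is Lemma \ref{lem:energy}, so let $p,q>2$. The same lemma gives $\abs f\le CN$ on $Q_1$.

Let $\zeta$ be smooth on $\{t\le0\}$, equal to $1$ on $Q_{1/2}$ and supported in $Q_1$. Put $\tilde f=\zeta f$, $\Phi=\zeta\nabla f$ and $G=\nabla\Phi$, extended by zero. Then $\abs\Phi\le C$ and $G\in L^2$. With $\tilde F=(F+N)\one_{Q_1}$, we have for $t<0$
\[
\abs{\partial_t\tilde f-g^{ij}\partial_{ij}\tilde f}+\abs{G-\nabla^2\tilde f}\le C\tilde F.
\]

Let $\theta\in(0,1/2)$ and $\eps\in(0,1)$, and put $\omega=2k\theta^{-1}\omega_\eps$ on $Q_2$. Let $K$ be good in the sense of Lemma \ref{lem:sharp}. Set $r=k\ell(K)/\theta$ and $Q=Q_r(z_K)$, and let $a^{ij}$ be the value of $g^{ij}$ at the matrix $(\nabla f)_Q$. By \eqref{eq:flat}, $\fint_Q\abs{g^{ij}-a^{ij}}\le C\eps$.

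Fix $1<s_0<s<2$ and $\kappa=1/s_0-1/s$. Write $\tilde f=\tilde f_1+\tilde f_2$, where $\tilde f_1$ is the potential of $\one_Q(\partial_t-a^{ij}\partial_{ij})\tilde f$ for the operator $\partial_t-a^{ij}\partial_{ij}$. The parabolic Calder\'on--Zygmund estimate and H\"older's inequality give
\[
\Bigl(\fint_Q\abs{\nabla^2\tilde f_1}^{s_0}\Bigr)^{1/s_0}\le C\eps^\kappa\Bigl(\fint_Q\abs G^s\Bigr)^{1/s}+C\Bigl(\fint_Q\tilde F^s\Bigr)^{1/s}.
\]
The function $\nabla^2\tilde f_2$ solves the homogeneous equation in $Q$. So it varies on $Q_{\theta r}(z_K)\supset K$ by at most $C\theta\fint_Q\abs{\nabla^2\tilde f_2}$. As in \eqref{eq:oscE}, we conclude that at every point of $K$,
\[
\fint_K\abs{G-G_K}\le C(\theta+\theta^{-d}\eps^\kappa)M_sG+C\theta^{-d}M_s\tilde F.
\]

We do not yet know that $G\in L^{p,q}$, so we absorb the first term in a weighted $L^2$ space. Let $\bar p=(p/2)'$ and $\bar q=(q/2)'$, and fix $1<\tau<\min\{\bar p,\bar q\}$. Let $w_0\ge0$ be bounded with compact support and $\norm{w_0}_{L^{\bar p,\bar q}}=1$. Put $w=M_\tau w_0$. Then $w\ge w_0$ a.e., $w$ is bounded, and $\norm w_{L^{\bar p,\bar q}}\le C$. By \cite{CR80}, $w$ is an $A_1$ weight whose constant depends only on $k$ and $\tau$. Since $G\in L^2(w)$, Lemma \ref{lem:sharp} and \eqref{eq:FS} give
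\[
\norm G_{L^2(w)}\le C(\theta+\theta^{-d}\eps^\kappa)\norm G_{L^2(w)}+C_\theta\norm{\tilde F+\omega_\eps\one_{Q_2}}_{L^2(w)}.
\]
Fix $\theta$ and then $\eps$, independently of $w_0$, so that the first term on the right can be absorbed. By H\"older's inequality and Proposition \ref{prop:omega},
\[
\int\abs G^2w_0\le C\norm{\tilde F+\omega_\eps\one_{Q_2}}_{L^{p,q}}^2\norm w_{L^{\bar p,\bar q}}\le CN^2.
\]
The supremum over $w_0$ gives $\norm G_{L^{p,q}}\le CN$. Since $G=\nabla^2f$ on $Q_{1/2}$, the proof is complete.
\end{proof}

\section{Sharpness of the results}\label{sec:ex}

\begin{example}[The exponent $4$]\label{ex:LO}
Let $\eta\colon S^3\to S^2$ be the Hopf map. Lawson and Osserman \cite{LO77} showed that the graph of the Lipschitz map
\[
f(x)=\tfrac{\sqrt5}2\abs x\,\eta(x/\abs x),\qquad x\in\R^4,
\]
is stationary. It is therefore a static Brakke flow with $u=0$. The Hessian of $f$ is nonzero and homogeneous of degree $-1$, so it is not in $L^4$ near the origin. Adding dummy variables and zero components gives examples for all $k\ge4$ and $m\ge3$. These flows are covered by Theorem \ref{thm:main}, although their gradient is discontinuous.
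\end{example}

\begin{example}[The gradient bound]\label{ex:unbounded}
For every $k$ and $m$, there is a continuous $f$ with $\nabla f\in L^s$ for all $s<\infty$, which satisfies (1) and (2) of Theorem \ref{thm:main}, but has $\nabla^2f\notin L^2_\loc$. It suffices to take $m=1$.

Let $\varphi(x,t)=\beta(x_1)\chi(x_2,\dots,x_k,t)$ be smooth with compact support in $(0,1)^{k+1}$. Assume that $\max\beta'=1$, that $0\le\chi\le1$, and that $\chi=1$ on a nonempty open set. For $\lambda\in[0,1]$, consider the hypersurfaces
\[
\Sigma^\lambda_t=\{(x-\lambda\varphi(x,t)e_1,\varphi(x,t)):x\in\R^k\}.
\]
They are linear shears of the graphs of $\varphi$. Hence their mean curvature, normal velocity and local area are bounded uniformly in $\lambda$. For $\lambda<1$, $\Sigma^\lambda_t$ is the graph of a smooth function $f^\lambda(\cdot,t)$, where $f^\lambda$ is supported in $(0,1)^{k+1}$ and $\abs{\nabla f^\lambda}\le C/(1-\lambda)$. A change of variables and Fatou's lemma give
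\[
\iint\abs{\partial_{11}f^\lambda}^2=\iint\frac{\abs{\partial_{11}\varphi}^2}{(1-\lambda\partial_1\varphi)^5}\longrightarrow\infty\qquad\text{as }\lambda\uparrow1.
\]
Indeed, $(1-\beta')^{-3/2}$ is unbounded, so its derivative is not square integrable.

For $j\ge1$, choose $\lambda_j<1$ for which this integral is at least $2^{jk}$. Choose an integer $N_j\ge(1-\lambda_j)^{-j}$, and put $r_j=2^{-j}/N_j$. Fill the box
\[
(0,2^{-j})^k\times(-2^{-j},-2^{-j}+r_j^2)
\]
with $N_j^k$ translates of $r_jf^{\lambda_j}(x/r_j,t/r_j^2)$. Let $f$ be the resulting function, equal to zero outside these disjoint boxes. It is continuous, and it is smooth away from the origin of space-time.

The $j$-th box contributes at most $C2^{-jk}$ to $\int\abs h^2+\abs v^2\,d\mu$, and at most $C^s(1-\lambda_j)^{-s}r_j^2$ to $\iint\abs{\nabla f}^s$. Both contributions are summable. It contributes at least $1$ to $\iint\abs{\nabla^2f}^2$, so $\nabla^2f\notin L^2$ near the origin. The area over the $j$-th box is at most $C2^{-jk}$ at each time, so $\wt{V_t}$ is continuous at $t=0$, and \eqref{eq:Brakke} holds with equality across that time. Thus the graphs even form a Brakke flow with forcing term $u=v-h\in L^2(\mu)$.
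\end{example}

\end{document}
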